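\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\np}{\nabla^{\perp}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sobolev-type inequalities without radial symmetry]{Sharp Sobolev-type inequalities on Cartan-Hadamard manifolds without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35. Secondary: 26D10, 49Q15, 53C21.}
\keywords{Sobolev inequality; Cartan-Hadamard manifolds; best constants; filling inequality.}

\begin{abstract}
We consider Cartan-Hadamard manifolds whose radial sectional curvatures are at most $-C_0r^{-\beta}$ far from a pole, with $\beta\in(0,2]$. Muratori and Roncoroni proved subcritical Sobolev inequalities for radial functions on these manifolds, and showed that they may fail for nonradial functions. We prove an inequality that holds for \emph{all} functions and reduces to theirs, with the best possible constant, in the radial case. The radial derivative carries exactly this constant, while the tangential gradient carries the weight $(1+r)^\gamma$, where $\gamma=\frac\beta2\big(\frac{2p}{p-2}-N\big)$. We show that this weight is \emph{optimal}, and for $\beta<2$ we find the exact asymptotics of the best constant as $p\downarrow2$. No symmetry of the manifold and no lower curvature bound are assumed.
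\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{Cartan-Hadamard} manifold of dimension $N\ge2$, that is, a complete and simply connected Riemannian manifold of nonpositive sectional curvature. Two instances of the inequality
\begin{equation}\label{sob}
\|f\|_{L^p(M)}\le C_p\,\|\nabla f\|_{L^2(M)}
\end{equation}
for compactly supported $f$ are classical. If $N\ge3$ it always holds with $p=2^*:=2N/(N-2)$, see \cite{Heb}. If the curvature is at most $-k<0$, it holds with $p=2$ and $C_2=2/((N-1)\sqrt k)$, by a theorem of McKean \cite{McK}.

Motivated by the long-time behavior of the porous medium equation \cite{GMV}, Muratori and Roncoroni \cite{MR} studied the intermediate situation in which the curvature is at most $-C_0r^{-\beta}$ for large $r$, where $r$ is the distance from a pole. Their main result \cite[Theorem 2.1]{MR} states that, for $\beta\in(0,2)$ and finite $p\in(2,2^*]$, inequality \eqref{sob} holds for \emph{radial} functions with
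\[
C_p=C\,p^{\frac{2+\beta}{2(2-\beta)}}\,(p-2)^{-\frac{\beta}{2-\beta}}
\]
and an unspecified constant $C$. For $\beta=2$ they obtain the radial inequality above a threshold $\tilde2>2$ \cite[Theorem 2.2]{MR}. They also show that radiality cannot simply be dropped: if the Ricci curvature tends to zero at infinity, then \eqref{sob} is false for every $p<2^*$ \cite[Theorem 2.3]{MR}.

It is therefore natural to look for an inequality, valid for every function, of which the radial one is a special case. Split $\nabla f$ into the radial derivative $\partial_rf$ and the part $\np f$ tangent to the geodesic spheres. Under the same hypotheses as in \cite{MR}, and in the same range of $p$, we prove that
\begin{equation}\label{intro}
\|f\|_{L^p(M)}^2\le K_p^2\int_M|\partial_rf|^2\,d\nu+B\int_M(1+r)^{\beta\left(\frac{2p}{p-2}-N\right)}|\np f|^2\,d\nu\qquad\forall f\in C^1_c(M).
\end{equation}
Here $K_p$ is the \emph{best} constant in the radial inequality over the class of manifolds considered, and $B$ is uniform over that class (Theorem \ref{main}). Thus radiality can be replaced, at no cost in the constant, by a polynomial weight on the tangential gradient, even though for $\beta<2$ the spheres grow faster than any power. We compute the exact behavior of $K_p$ as $p\downarrow2$ (Theorem \ref{const}) and show that no weight of smaller order is allowed (Theorem \ref{fail}).

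The main difficulty is that, without a lower curvature bound, the geodesic spheres may contain arbitrarily long and thin tubes, so that no uniform Poincar\'e inequality is available on them. As a substitute we show that a region of a sphere with small boundary has small area once it is pushed slightly towards the pole (Lemma \ref{shadow}). This follows from the filling inequality of Gromov \cite{Gro} and Wenger \cite{Wen} in codimension two. It gives \eqref{intro} with an arbitrarily small loss in the constant, and a second-order analysis of almost extremal functions removes the loss.

\smallskip
\emph{Earlier work.} The closest result is that of \cite{MR}. Radial extremals and the related equations on Cartan-Hadamard manifolds were later studied in \cite{KM,MS}. Embeddings of inhomogeneous Sobolev spaces are treated in \cite{dOLP} for radial functions on model manifolds, and in \cite{FKM} for functions invariant under a group of isometries. At $p=2^*$ the weight in \eqref{intro} disappears, and the inequality also follows from the Cartan-Hadamard conjecture, whose proof was recently announced (see \cite{OAI,CGW}). We do not use that result, and our contribution concerns $p<2^*$.

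Several ideas come from elsewhere. That a large coefficient in front of the angular derivatives favors radial optimizers is familiar from Caffarelli-Kohn-Nirenberg inequalities \cite{DEL}. Inequalities with a sharp first constant and a generic second one follow the pattern of Hebey and Vaugon \cite{HV}. The distinction between functions close to and far from extremality is in the spirit of Bianchi and Egnell \cite{BE}, and the passage from level sets to functions is the classical one \cite{Maz}.

\subsection{Plan of the paper}
The results are stated in Section \ref{s2}, and Section \ref{s3} collects the tools we need. Theorems \ref{main} and \ref{const} are proved in Section \ref{s4}, and Theorem \ref{fail} in Section \ref{s5}.

\section{Statements of the main results}\label{s2}

\subsection{Basic notations}
We fix a pole $o\in M$ and use polar coordinates $(r,\theta)\in(0,\infty)\times\Sph$. The geodesic balls and spheres about $o$ are $B_r$ and $S_r$. We let $d\theta$ be the uniform \emph{probability} measure on $\Sph$, write $|F|$ for the measure of $F\subset\Sph$, and let $\omega$ be the area of the unit sphere. The volume measure is $d\nu=A(r,\theta)\,dr\,d\theta$, so that $A\sim\omega r^{N-1}$ as $r\to0$. The norm of $L^q(\lambda)$ is $\|\cdot\|_{q,\lambda}$, and $\lambda$ is omitted when $\lambda=\nu$. We set $\np f:=\nabla f-(\partial_rf)\nabla r$.

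Our curvature assumption is
\begin{equation}\label{H}
\mathrm{Sect}_{\mathrm{rad}}\le-C_0\,r^{-\beta}\quad\text{in }M\setminus B_{R_0},\qquad\beta\in(0,2],\quad C_0,R_0>0,
\end{equation}
where $\mathrm{Sect}_{\mathrm{rad}}$ is the curvature of any plane containing $\nabla r$. The extremal case is described by the function $\psi\in C^1([0,\infty))$ such that
\[
\psi(r)=r\ \text{ on }[0,R_0],\qquad\psi''=C_0r^{-\beta}\psi\ \text{ on }(R_0,\infty).
\]
We put $w:=\omega\psi^{N-1}$ and let $K_p$ be the best constant in
\begin{equation}\label{oned}
\Big(\int_0^\infty|g|^pw\,dr\Big)^{1/p}\le K_p\Big(\int_0^\infty|g'|^2w\,dr\Big)^{1/2}\qquad\forall g\in\mathrm{Lip}_c([0,\infty)).
\end{equation}
For $2<p<\infty$ we define
\[
D:=\frac{2p}{p-2},\qquad\gamma:=\frac\beta2\,(D-N),\qquad\tilde N:=1+(N-1)\,\frac{1+\sqrt{1+4C_0}}2 .
\]
We call $p$ \emph{admissible} if $D\ge N$ and, in the case $\beta=2$, also $D\le\tilde N$. These conditions mean $p\le2^*$ (with $2^*=\infty$ for $N=2$) and $p\ge\tilde2:=2\tilde N/(\tilde N-2)$, respectively.

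\subsection{The results}

\begin{theorem}\label{main}
Let $p$ be admissible. Then $K_p<\infty$, and there exists $B>0$, depending only on $N,\beta,C_0,R_0,p$, such that on every Cartan-Hadamard manifold $M$ satisfying \eqref{H}
\begin{equation}\label{ineq}
\|f\|_p^2\le K_p^2\,\|\partial_rf\|_2^2+B\,\big\|(1+r)^\gamma\,\np f\big\|_2^2\qquad\forall f\in C^1_c(M).
\end{equation}
\end{theorem}

For radial $f$ the last term vanishes. The next result shows that what remains is the best possible form of \cite[Theorems 2.1 and 2.2]{MR}.

\begin{theorem}\label{const}
The constant $K_p$ in Theorem \ref{main} cannot be lowered, whatever $B$ is, even for radial functions on model manifolds. If $\beta\in(0,2)$ and $\kappa:=(N-1)\sqrt{C_0}$, then
\begin{equation}\label{asym}
\lim_{p\downarrow2}\,(p-2)^{\frac\beta{2-\beta}}K_p=\frac2\kappa\Big(\frac{2\beta}{e\,\kappa}\Big)^{\frac\beta{2-\beta}} .
\end{equation}
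\end{theorem}

As $\beta\downarrow0$, the right-hand side of \eqref{asym} tends to McKean's constant. The weight in \eqref{ineq} is optimal as well.

\begin{theorem}\label{fail}
Let $p\in(2,2^*)$, and let $\widetilde W:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\liminf_{r\to\infty}r^{-\gamma}\widetilde W(r)=0$. Then there is an $N$-dimensional Cartan-Hadamard manifold, all of whose sectional curvatures satisfy the bound \eqref{H}, on which
\[
\|f\|_p^2\le C\big(\|\partial_rf\|_2^2+\|\widetilde W(r)\,\np f\|_2^2\big)\qquad\forall f\in C^1_c(M)
\]
is false for every $C>0$.
\end{theorem}

\subsection{Optimality and extensions}\label{ext}

\emph{The range of $p$.} Outside the admissible range, \eqref{ineq} fails for radial functions on suitable models. For $p>2^*$ this is seen by concentrating at the pole, and for small $p$ it follows from \cite{MR}.

\smallskip
\emph{The second constant.} We do not determine the best $B$, and the value given by our proof degenerates as $p\downarrow2$. If a factor is given up in front of $K_p$, however, the second constant can be taken uniform as $p\downarrow 2$: see \eqref{rough}.

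\smallskip
\emph{Ricci bounds.} The proof of Theorem \ref{main} uses \eqref{H} only through Lemma \ref{model}. Suppose instead that $\mathrm{Ric}(\nabla r,\nabla r)\le-C_0r^{-\beta}$ outside $B_{R_0}$. The principal curvatures of $S_r$ are at least $1/r$. Hence $y:=\Delta r-(N-2)/r$ satisfies $y\ge1/r$ and, by the traced Riccati equation, $y'+y^2\ge C_0r^{-\beta}$ for $r\ge R_0$. It follows that $y\ge\psi'/\psi$. So Lemma \ref{model} and Theorem \ref{main} hold with $w=\omega r^{N-2}\psi$ and $\tilde N=N-1+(1+\sqrt{1+4C_0})/2$. We do not claim that $K_p$ is optimal in this variant.

\section{Geometric and functional preliminaries}\label{s3}

From now on $p$ is admissible and, until Section \ref{s5}, $M$ satisfies \eqref{H}. We write
\[
\alpha:=\frac\beta2,\qquad\rho:=(1+r)^\alpha,\qquad W:=\rho^{D-N}=(1+r)^\gamma,\qquad V(r):=\int_0^rw,
\]
and we set $s:=(p+2)/2$ and $D':=D/(D-1)$. Note that $W\ge1$ and
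\[
sD'=p,\qquad2(s-1)=p .
\]
The measure $d\mu:=w(r)\,dr\,d\theta$ is regarded as a measure on $M$. We extend $A$ and $w$ by zero to $r\le0$.

\subsection{Comparison with the extremal model}

\begin{lemma}\label{model}
The following statements hold.
\begin{itemize}
\item[(i)] The ratio $A/w$ is nondecreasing in $r$. In particular $A$ is nondecreasing in $r$, $A\ge w\ge\omega r^{N-1}$, and $\nu-\mu$ is a nonnegative measure.
\item[(ii)] $V\le H\rho\,w$ for some constant $H=H(N,\beta,C_0,R_0)$.
\item[(iii)] $1/w$ is integrable at infinity, and $K_p\le sJ_D<\infty$, where $J_D:=\sup_{r>0}V^{1-1/D}/w$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is the Laplacian comparison $\partial_r\log A\ge w'/w$, see \cite{GW}; the jump of the curvature bound at $R_0$ is handled by approximation from below.

Since $\psi$ is convex, $\psi'/\psi\ge1/r$. If $\beta<2$, the positive function $y=r^\alpha\psi'/\psi$ solves $r^\alpha y'=C_0-y^2+\alpha r^{\alpha-1}y$ for $r>R_0$. As $r^{\alpha-1}\to0$ and $r^{-\alpha}$ is not integrable at infinity, $y\to\sqrt{C_0}$. By l'H\^opital's rule we then have, as $r\to\infty$,
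\begin{equation}\label{growth}
\frac{w'}w\sim\kappa r^{-\alpha},\qquad\frac Vw\sim\frac{r^\alpha}\kappa,\qquad\log V\sim\log w\sim\frac{\kappa\,r^{1-\alpha}}{1-\alpha}\qquad(\beta<2).
\end{equation}
For all $\beta\in(0,2]$ we thus have $w\le H\rho\,w'$, and (ii) follows by integration.

If $\beta=2$, then for $r>R_0$ the function $\psi\ge r$ is a linear combination of $r^{(1\pm\sqrt{1+4C_0})/2}$. So $w$ is comparable to $r^{\tilde N-1}$ at infinity, with $\tilde N>2$. This and \eqref{growth} show that $1/w$ is integrable and $V^{1-1/D}/w$ is bounded at infinity. Near zero the latter function is a multiple of $r^{1-N/D}$, so $J_D<\infty$. Finally, for $g\ge0$ as in \eqref{oned} we have $g^s(r)\le\int_r^\infty|(g^s)'|$. The inequalities of Minkowski and Cauchy-Schwarz give
\[
\|g\|_{p,\mu}^s=\|g^s\|_{D',\mu}\le\int_0^\infty|(g^s)'|\,V^{1/D'}dr\le sJ_D\,\|g\|_{p,\mu}^{s-1}\,\|g'\|_{2,\mu}.\qedhere
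\]
\end{proof}

Let $\mathcal H$ be the space of locally absolutely continuous functions $g$ on $(0,\infty)$ that vanish at infinity and satisfy $\|g'\|_{2,\mu}<\infty$. Inequality \eqref{oned} and inequality \eqref{hardy} below extend to $\mathcal H$. Indeed, $|g(r)|\le\int_r^\infty|g'|$, and one can approximate $|g'|$ monotonically by bounded functions with compact support.

\begin{lemma}\label{transfer}
Let $Z=Z(r)\ge0$ satisfy
\begin{equation}\label{hardy}
\int_0^\infty g^2Z\,w\,dr\le\int_0^\infty|g'|^2w\,dr\qquad\forall g\in\mathrm{Lip}_c([0,\infty)).
\end{equation}
Then $\int f^2Z\,d\lambda\le\|\partial_rf\|_{2,\lambda}^2$ for all $f\in\mathrm{Lip}_c(M)$ and $\lambda\in\{\mu,\nu-\mu,\nu\}$. In particular, for every radial $\zeta\ge0$,
\begin{equation}\label{pot}
\int f^2\zeta^{p-2}\,d\lambda\le K_p^2\,\|\zeta\|_{p,\mu}^{p-2}\,\|\partial_rf\|_{2,\lambda}^2 .
\end{equation}
\end{lemma}

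\begin{proof}
Fix $\theta$ and $\tau\ge0$. Applying \eqref{hardy} to $g(r)=f(\max\{r,\tau\},\theta)$ we get
\[
\int_\tau^\infty f^2Zw\,dr\le\int_\tau^\infty|\partial_rf|^2w\,dr .
\]
For $\lambda=\mu$, take $\tau=0$ and integrate in $\theta$. For $\lambda=\nu-\mu$, integrate against the nonnegative measure $\partial_\tau(A/w)\,d\tau\,d\theta$. The case $\lambda=\nu$ is the sum of these two. Finally, by H\"older's inequality and \eqref{oned}, the function $Z=K_p^{-2}\|\zeta\|_{p,\mu}^{2-p}\zeta^{p-2}$ satisfies \eqref{hardy}.
\end{proof}

\subsection{Means and medians}
For a continuous function $U$ on $M$, let $\bar U(r):=\int U(r,\theta)\,d\theta$. Let $m_U(r)$ be the \emph{median} of $U(r,\cdot)$, that is, the number $m$ for which $|\{U(r,\cdot)>m\}|\le\frac12$ and $|\{U(r,\cdot)<m\}|\le\frac12$. It is unique because $\Sph$ is connected, it is continuous in $r$, and it commutes with continuous monotone maps applied to $U(r,\cdot)$. By Jensen's inequality and \eqref{oned}, for $f\in\mathrm{Lip}_c(M)$ we have
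\begin{equation}\label{mean}
\|\bar f\|_{p,\mu}\le K_p\|\partial_rf\|_{2,\mu},\qquad\|\bar f-m_f\|_{p,\mu}\le\|f-m_f\|_{p,\mu}.
\end{equation}

\subsection{Fillings}
We write $\mathbf M$ for the mass of a current and $[\![E]\!]$ for the current of integration over $E$. The following result goes back to Gromov \cite{Gro}.

\begin{proposition}[{\cite[Corollary 1.4 and Lemma 3.4]{Wen}}]\label{fill}
For each $k\ge1$ there is $\Gamma_k>0$ with the following property. Every integral $k$-cycle $T$ in a Cartan-Hadamard manifold bounds an integral current $\Sigma$ such that $\mathbf M(\Sigma)\le\Gamma_k\mathbf M(T)^{1+1/k}$ and the support of $\Sigma$ lies within distance $\Gamma_k\mathbf M(T)^{1/k}$ of the support of $T$.
\end{proposition}

\section{Proofs of the inequality and of the sharpness of its constant}\label{s4}

\subsection{An isoperimetric estimate}
For $F\subset\Sph$ we set $F_r:=\{r\}\times F\subset S_r$. Perimeters in $S_r$ refer to the metric induced by $M$.

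\begin{lemma}\label{shadow}
There are constants $c_N\in(0,1)$ and $C_N>0$ with the following property. Let $r,\eta>0$, let $F\subset\Sph$ be a Borel set with $|F|\le\frac12$, and let $\ell$ be the perimeter of $F_r$ in $S_r$. If $\ell\le c_N\eta^{N-2}$, then
\[
\int_FA(r-\eta,\theta)\,d\theta\le C_N\,\eta\,\ell .
\]
\end{lemma}

\begin{proof}
If $N=2$, then $\ell<1$ forces $F$ to be a null set. So let $k:=N-2\ge1$. We may assume $r>\eta$, and we put $\tau:=r-\eta/2>\eta/2$. Let $\Sigma$ be the filling of $\partial[\![F_r]\!]$ given by Proposition \ref{fill}. Then
\begin{equation}\label{mass}
\mathbf M(\Sigma)\le\Gamma_kc_N^{1/k}\,\eta\,\ell\le\Gamma_kc_N^{1+1/k}\eta^{N-1},
\end{equation}
and $\Sigma$ is supported outside $B_\tau$ if $\Gamma_kc_N^{1/k}\le\frac12$.

The nearest-point projection $\pi$ onto the convex set $\overline{B}_\tau$ is $1$-Lipschitz, and $\pi(t,\theta)=(\tau,\theta)$ for $t\ge\tau$. Hence $\pi_\#\Sigma$ is an integral $(N-1)$-current in $S_\tau$, of mass at most $\mathbf M(\Sigma)$, with boundary $\partial[\![F_\tau]\!]$. By the constancy theorem,
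\[
\pi_\#\Sigma=[\![F_\tau]\!]+j\,[\![S_\tau]\!]\qquad\text{for some }j\in\mathbb Z .
\]
If $j\ne0$, the mass of this current is at least the area of $S_\tau\setminus F_\tau$, hence at least $\frac\omega2(\eta/2)^{N-1}$. This contradicts \eqref{mass} if $c_N$ is small. So $j=0$ and $\int_FA(\tau,\theta)\,d\theta\le\mathbf M(\Sigma)$. We conclude by \eqref{mass} and the monotonicity of $A$.
\end{proof}

\begin{proposition}\label{L1}
Let $U$ be locally Lipschitz on $M$ and vanish at infinity, and let $Q:=\|W\np U\|_{1,\nu}$. There is $C=C(N,H)$ such that, whenever the norms on the right are finite,
\begin{align}
\|U-m_U\|_{D',\mu}&\le C\,Q^{1/D}\big(\|\partial_rU\|_{1,\mu}+Q\big)^{1-1/D},\label{L1mu}\\
\|(U-m_U)_+\|_{D',\nu}&\le C\,Q^{1/D}\big(\|\partial_rU\|_{1,\nu}+Q\big)^{1-1/D}\qquad\text{if }U\ge0.\label{L1nu}
\end{align}
\end{proposition}

\begin{proof}
Since $|U-m_U|=|U_+-m_{U_+}|+|U_--m_{U_-}|$, we may assume $U\ge0$ in both cases. We treat them together, letting $(\lambda,a)=(\mu,w)$ for \eqref{L1mu} and $(\lambda,a)=(\nu,A)$ for \eqref{L1nu}.

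For $t>0$ let $E_t(r):=\{\theta:U(r,\theta)>t\}$, and let $\ell_t(r)$ be the perimeter of the corresponding subset of $S_r$. Let $R_t(\theta):=\sup\{r:U(r,\theta)>t\}$, with $\sup\emptyset=0$, and
\[
P_t:=\int_{\Sph}a(R_t(\theta),\theta)\,d\theta,\qquad Q_t:=\int_0^\infty W(r)\,\ell_t(r)\,dr .
\]
The coarea formula, on each ray and on each sphere respectively, gives
\begin{equation}\label{coarea}
\int_0^\infty P_t\,dt\le\|\partial_rU\|_{1,\lambda},\qquad\int_0^\infty Q_t\,dt=Q .
\end{equation}

If $t\ge m_U(r)$, put $F_t(r):=E_t(r)$. If $t<m_U(r)$, put $F_t(r):=\Sph\setminus E_t(r)$ when $\lambda=\mu$, and $F_t(r):=\emptyset$ when $\lambda=\nu$. In all cases $|F_t(r)|\le\frac12$, and the perimeter of the corresponding subset of $S_r$ is at most $\ell_t(r)$. Let $G_t:=\{(r,\theta):\theta\in F_t(r)\}$. The function on the left of \eqref{L1mu} or \eqref{L1nu} equals $\int_0^\infty\mathbf 1_{G_t}\,dt$. Moreover, for every $\eta>0$,
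\begin{equation}\label{FE}
\int_{F_t(r)}h\,d\theta\le\int_{E_t(r)}h\,d\theta\qquad\text{if }h=a(r,\theta)\ \text{ or }\ h=a(r,\theta)-a(r-\eta,\theta).
\end{equation}
Indeed $h\ge0$. If $\lambda=\nu$ we have $F_t(r)\subset E_t(r)$, while if $\lambda=\mu$ the function $h$ does not depend on $\theta$ and $|F_t(r)|\le|E_t(r)|$.

We now fix $t$ and $\eta>0$ and estimate $\lambda(G_t)$, distinguishing three kinds of radii.

(a) \emph{Radii with $\rho(r)\le\eta$.} By Lemma \ref{model}, if $\rho(R)\le\eta$ then
\[
\int_0^Ra(r,\theta)\,dr\le a(R,\theta)\,\frac{V(R)}{w(R)}\le H\eta\,a(R,\theta).
\]
We use this with the largest $R\le R_t(\theta)$ such that $\rho(R)\le\eta$. By \eqref{FE} and the monotonicity of $a$, these radii contribute at most $H\eta P_t$.

(b) \emph{Radii with $\rho(r)>\eta$ and $\ell_t(r)>c_N\eta^{N-2}$.} Here $W\ell_t\ge c_N\eta^{D-2}$, so these radii form a set of measure at most $c_N^{-1}\eta^{2-D}Q_t$. For each $r$ we have $\int_{E_t(r)}a(r,\theta)\,d\theta\le P_t$. By \eqref{FE}, the contribution is at most $c_N^{-1}\eta^{2-D}Q_tP_t$.

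(c) \emph{Radii with $\ell_t(r)\le c_N\eta^{N-2}$.} By \eqref{FE}, Lemma \ref{shadow} and $a\le A$,
\[
\int_{F_t(r)}a(r,\theta)\,d\theta\le\int_{E_t(r)}\big[a(r,\theta)-a(r-\eta,\theta)\big]\,d\theta+C_N\eta\,\ell_t(r).
\]
Since $\int_0^R[a(r,\theta)-a(r-\eta,\theta)]\,dr\le\eta\,a(R,\theta)$ and $W\ge1$, the contribution is at most $\eta P_t+C_N\eta Q_t$.

We choose $\eta=Q_t^{1/(D-1)}$, or let $\eta\to0$ if $Q_t=0$. This gives $\lambda(G_t)\le CQ_t^{1/(D-1)}(P_t+Q_t)$, and hence
\[
\lambda(G_t)^{1/D'}\le C\,Q_t^{1/D}(P_t+Q_t)^{1-1/D}.
\]
We integrate in $t$ and conclude by the inequalities of Minkowski and H\"older and by \eqref{coarea}.
\end{proof}

\subsection{A first Sobolev-type inequality}
In the rest of this section $K:=K_p$. Unless otherwise stated, $C$ denotes constants depending only on $N,\beta,C_0,R_0,p$, and $C_\eps$ may also depend on $\eps$. Given $f$, we set
\[
\cR:=\|\partial_rf\|_2,\qquad\cT:=\|W\np f\|_2 .
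\]

\begin{proposition}\label{first}
For every nonnegative $f\in\mathrm{Lip}_c(M)$ and every $\eps\in(0,1)$,
\begin{equation}\label{eps}
(1-\eps)\|f\|_p\le\tfrac2p\,K\cR+\big(1-\tfrac2p\big)\|\bar f\|_{p,\mu}+C_\eps\,\cT^{1/D}(\cR+\cT)^{1-1/D}.
\end{equation}
In particular,
\begin{equation}\label{rough}
\|f\|_p\le(2K_p+C)\,\cR+C\,\cT,
\end{equation}
where $C$ depends only on $N$, $H$ and an upper bound for $p$.
\end{proposition}

\begin{proof}
Let $m:=m_f$ and $\sigma:=\|f-m\|_{p,\mu}+\|(f-m)_+\|_{p,\nu}$. We apply Proposition \ref{L1} to $U=f^s$, whose median is $m^s$. We have $|f-m|^s\le|f^s-m^s|$ and, by the Cauchy-Schwarz inequality,
\[
\|\partial_rU\|_{1,\nu}\le s\|f\|_p^{s-1}\cR,\qquad Q\le s\|f\|_p^{s-1}\cT .
\]
Thus $\sigma^s\le C\|f\|_p^{s-1}\cT^{1/D}(\cR+\cT)^{1-1/D}$, and Young's inequality gives
\begin{equation}\label{sig}
\sigma\le\eps\|f\|_p+C_\eps\,\cT^{1/D}(\cR+\cT)^{1-1/D}.
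\end{equation}
On the other hand, $\min\{f,m\}^p\le f^2m^{p-2}$. So \eqref{pot} yields
\[
\|\min\{f,m\}\|_p\le(K\cR)^{2/p}\|m\|_{p,\mu}^{1-2/p}\le\tfrac2p\,K\cR+\big(1-\tfrac2p\big)\|m\|_{p,\mu}.
\]
By \eqref{mean}, $\|m\|_{p,\mu}\le\|\bar f\|_{p,\mu}+\|f-m\|_{p,\mu}$. Since $f=\min\{f,m\}+(f-m)_+$, we obtain
\[
\|f\|_p\le\tfrac2p\,K\cR+\big(1-\tfrac2p\big)\|\bar f\|_{p,\mu}+\sigma,
\]
and \eqref{eps} follows from \eqref{sig}. For \eqref{rough}, take $\eps=\frac12$ and use \eqref{mean}. The constant in \eqref{sig} depends only on $N$, $H$, $\eps$ and an upper bound for $s$.
\end{proof}

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $f$ by $|f|$, we may assume that $f\in\mathrm{Lip}_c(M)$ is nonnegative and not identically zero. We normalize $\|\bar f\|_{p,\mu}=1$. By \eqref{mean} we can define $\delta\ge0$ by
\[
K^2\cR^2=1+K^2\delta^2 .
\]
Let $d\in(0,1)$ be a small constant, to be fixed in Step 5 independently of $f$ and $M$.

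\smallskip
\emph{Step 1: functions far from extremality.} If $\delta\ge d$, then $\|\bar f\|_{p,\mu}\le(1+K^2d^2)^{-1/2}K\cR$. From \eqref{eps} with small $\eps$ and Young's inequality we get $\|f\|_p\le\vartheta K\cR+C_d\cT$, where $\vartheta<1$ and $C_d$ depend only on $d$ and the data. Squaring and using Young's inequality again, we obtain \eqref{ineq}. If $\delta\le d\le\cT$, then $\cR\le C_d\cT$ and \eqref{ineq} follows from \eqref{rough}. So we assume from now on that $\delta,\cT\le d$.

\smallskip
\emph{Step 2: a radial approximation of $f$.} Define
\[
\phi(r):=K^{-2}\int_r^\infty\frac1{w(\tau)}\int_0^\tau\bar f(t)^{p-1}w(t)\,dt\,d\tau,\qquad v:=f-\phi,\qquad b:=-\frac{\phi'}\phi .
\]
Then $\phi\in\mathcal H\cap C^1([0,\infty))$ is positive and nonincreasing, and $(w\phi')'\le0$. By Fubini's theorem,
\[
\int_0^\infty\phi'g'\,w\,dr=K^{-2}\int_0^\infty\bar f^{\,p-1}g\,w\,dr\qquad\forall g\in\mathcal H .
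\]
Taking $g=\phi$ gives $\|\phi'\|_{2,\mu}^2\le K^{-2}\|\phi\|_{p,\mu}\le K^{-1}\|\phi'\|_{2,\mu}$. Hence $\|\phi'\|_{2,\mu}\le K^{-1}$ and $\|\phi\|_{p,\mu}\le1$. Taking $g=\bar f$ gives $\int\phi'\,\partial_rf\,d\mu=K^{-2}$. Therefore $\|\partial_rv\|_{2,\mu}^2\le\|\partial_rf\|_{2,\mu}^2-K^{-2}$, that is,
\begin{equation}\label{deficit}
\|\partial_rv\|_{2,\mu}^2+\|\partial_rf\|_{2,\nu-\mu}^2\le\delta^2 .
\end{equation}

Next, $(wb)'\ge wb^2$ and $wb$ vanishes at $r=0$. For $g\in\mathrm{Lip}_c([0,\infty))$ this implies $\int g^2b^2w\le-2\int gg'bw$, so $Z=b^2/4$ satisfies \eqref{hardy}. Using this on each ray for $v(\cdot,\theta)\in\mathcal H$, and Lemma \ref{transfer} for $f$, we find
\begin{equation}\label{cacc}
\|bv\|_{2,\mu}\le2\|\partial_rv\|_{2,\mu},\qquad\|bf\|_{2,\nu-\mu}\le2\|\partial_rf\|_{2,\nu-\mu}.
\end{equation}

The function $v$ need not have finite energy with respect to $\nu$, so we replace it by $u:=\min\{f,|v|\}\in\mathrm{Lip}_c(M)$. Where $f\ge\phi/2$ we have $u=|v|$ and $|\phi'|\le2bf$. Where $f<\phi/2$ we have $u=f$ and $|\phi'|\le2b|v|$. Thus, almost everywhere,
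\[
|\partial_ru|\le|\partial_rv|+2b|v|,\qquad|\partial_ru|\le|\partial_rf|+2bf,\qquad|\np u|\le|\np f| .
\]
We use the first bound with $\mu$ and the second with $\nu-\mu$. By \eqref{deficit} and \eqref{cacc} we get $\|\partial_ru\|_{2,\nu}\le5\delta$, and \eqref{rough} applied to $u$ gives
\begin{equation}\label{u}
\|u\|_{p,\nu}\le C(\delta+\cT).
\end{equation}

\smallskip
\emph{Step 3: the oscillation of $f$ on spheres.} Let $\sigma:=\|f-\bar f\|_{p,\mu}$. We claim that
\begin{equation}\label{osc}
\sigma\le\eps\delta+C_\eps\cT\qquad\forall\eps>0 .
\end{equation}
For $t\ge0$ put
\[
\Theta(t):=\int_1^t\min\{\tau,|\tau-1|\}^{s-1}d\tau,\qquad U:=\phi^s\,\Theta(f/\phi).
\]
The function $\Theta$ is increasing and $|\Theta(t)|\le|t-1|^s$. Moreover $|\Theta(t_1)-\Theta(t_2)|\ge C^{-1}|t_1-t_2|^s$, because at least half of an interval of length $l$ is at distance at least $l/8$ from $\{0,1\}$. Since $m_U=\phi^s\Theta(m_f/\phi)$, we get $|f-m_f|^s\le C|U-m_U|$. By \eqref{mean} it follows that
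\begin{equation}\label{sU}
\sigma^s\le2^s\|f-m_f\|_{p,\mu}^s\le C\,\|U-m_U\|_{D',\mu}.
\end{equation}

The function $U$ is locally Lipschitz and vanishes at infinity, and
\[
\np U=u^{s-1}\np f,\qquad\partial_rU=-s\,b\,U+u^{s-1}(\partial_rv+bv).
\]
As $u\le|v|$ and $|U|\le|v|^s$, we have $|\partial_rU|\le|v|^{s-1}\big(|\partial_rv|+(s+1)b|v|\big)$. Also, by \eqref{oned} and \eqref{deficit},
\[
\|v\|_{p,\mu}\le\sigma+\|\bar v\|_{p,\mu}\le\sigma+K\delta .
\]
Set $\Xi:=\sigma+\delta+\cT$. The Cauchy-Schwarz inequality and \eqref{deficit}--\eqref{u} give
\[
\|\partial_rU\|_{1,\mu}\le C\,\Xi^s,\qquad\|W\np U\|_{1,\nu}\le\|u\|_{p,\nu}^{s-1}\,\cT\le C\,\Xi^{s-1}\cT .
\]
Hence \eqref{sU} and \eqref{L1mu} yield $\sigma^s\le C\,\Xi^{s-1/D}\cT^{1/D}$. By Young's inequality, $\sigma\le\eps\,\Xi+C_\eps\cT$ for every $\eps>0$. This implies \eqref{osc}, since $\sigma<\infty$.

\smallskip
\emph{Step 4: the two parts of $\int f^pd\nu$.} By Taylor's formula,
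\[
f^p\le\bar f^{\,p}+p\,\bar f^{\,p-1}(f-\bar f)+C\big(\bar f^{\,p-2}|f-\bar f|^2+|f-\bar f|^p\big).
\]
The linear term has zero integral with respect to $\mu$. By H\"older's inequality and \eqref{osc},
\begin{equation}\label{X}
\int f^p\,d\mu\le1+C\sigma^2+C\sigma^p\le1+C\sigma^2+C(\delta+\cT)^p .
\end{equation}
Now define $\Lambda>1$ by $\Lambda^{p-2}=(p+2)/4$. Where $f\le\Lambda\phi$ we have $f^p\le\Lambda^{p-2}\phi^{p-2}f^2$. Where $f>\Lambda\phi$ we have $u=f-\phi\ge(1-\Lambda^{-1})f$. Using \eqref{pot} with $\lambda=\nu-\mu$ and $\zeta=\phi$, together with \eqref{deficit} and \eqref{u}, we obtain
\begin{equation}\label{Y}
\int f^p\,d(\nu-\mu)\le\frac{p+2}4\,K^2\delta^2+C(\delta+\cT)^p .
\end{equation}

\smallskip
\emph{Step 5: conclusion.} We add \eqref{X} and \eqref{Y} and use $(1+x)^{2/p}\le1+\frac2px$. Since $\frac2p\cdot\frac{p+2}4=1-\frac1D$, estimate \eqref{osc} gives
\[
\|f\|_p^2\le1+\Big(1-\frac1D\Big)K^2\delta^2+C\eps^2\delta^2+C_\eps\cT^2+Cd^{\,p-2}(\delta^2+\cT^2),
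\]
where $C$ depends on neither $\eps$ nor $d$. Choose $\eps$ and $d$ so small that $C\eps^2+Cd^{\,p-2}\le K^2/D$. Then $\|f\|_p^2\le1+K^2\delta^2+B\cT^2=K^2\cR^2+B\cT^2$.
\end{proof}

\subsection{The best constant}

\begin{proof}[Proof of Theorem \ref{const}]
Approximate $C_0r^{-\beta}\mathbf 1_{[R_0,\infty)}$ from above, boundedly and pointwise, by smooth functions $k_n$ that vanish near $0$. Let $\psi_n''=k_n\psi_n$, with $\psi_n(0)=0$ and $\psi_n'(0)=1$. The metrics $dr^2+\psi_n^2\,g_{\Sph}$ are Cartan-Hadamard and satisfy \eqref{H}, and $\psi_n\to\psi$ locally uniformly. Testing with smooth radial functions that are almost optimal in \eqref{oned} proves the first claim.

Since $\alpha D\sim2\beta/(p-2)$ as $p\downarrow2$, formula \eqref{asym} is equivalent to
\begin{equation}\label{goal}
K_p\sim\frac2\kappa\Big(\frac{\alpha D}{e\kappa}\Big)^{\frac\alpha{1-\alpha}}\qquad\text{as }D\to\infty .
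\end{equation}
Let $\eps\in(0,1)$. By \eqref{growth} there is $r_\eps$, independent of $D$, such that for $r\ge r_\eps$
\[
\frac{V^{1-1/D}}w\le(1+\eps)\,\frac{r^\alpha}\kappa\exp\Big(-\frac{(1-\eps)\kappa\,r^{1-\alpha}}{(1-\alpha)D}\Big)\le\frac{1+\eps}\kappa\Big(\frac{\alpha D}{(1-\eps)e\kappa}\Big)^{\frac\alpha{1-\alpha}} .
\]
On $(0,r_\eps]$ the left-hand side is bounded uniformly in $D\ge N$. As $K_p\le sJ_D$ and $s\to2$, the upper bound in \eqref{goal} follows.

For the lower bound, fix $0\not\equiv\zeta\in C^\infty_c((0,1))$ and let
\[
R:=(\alpha D/\kappa)^{\frac1{1-\alpha}},\qquad L:=R^{\frac{1+\alpha}2},\qquad g(r):=w(r)^{-1/2}\,\zeta\Big(\frac{r-R}L\Big).
\]
Since $R^\alpha=o(L)$ and $L=o(R)$, we deduce from \eqref{growth} that
\[
\|g'\|_{2,\mu}\sim\frac\kappa2\,R^{-\alpha}L^{1/2}\|\zeta\|_{L^2(0,1)},\qquad\|g\|_{p,\mu}\ge w(R+L)^{-1/D}L^{1/p}\|\zeta\|_{L^p(0,1)} .
\]
Moreover $w(R+L)^{-1/D}\to e^{-\alpha/(1-\alpha)}$ and $L^{1/p-1/2}=L^{-1/D}\to1$. This proves \eqref{goal}.
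\end{proof}

\section{Failure of the inequality for smaller weights}\label{s5}

We construct a manifold whose spheres contain long tubes of width comparable to $r^\alpha$. A function that varies only slowly along such a tube has a small tangential gradient.

\begin{proof}[Proof of Theorem \ref{fail}]
\emph{Step 1: the metric.} Choose $t_1\ge8$ and $t_{j+1}\ge16t_j$ so that $L_j:=\widetilde W(2t_j)=o(t_j^\gamma)$. Let $\xi\in C_c^\infty((\frac14,4))$ take values in $[0,1]$ and equal $1$ on $[\frac12,2]$. For $t\in\mathbb R$ put
\[
\varrho(t):=\eps\Big[(1+t^2)^{\alpha/2}+\sum_j\xi(t/t_j)\big(t_j^\alpha-(1+t^2)^{\alpha/2}\big)\Big].
\]
Then $\varrho>0$, and $\varrho=\varrho_j:=\eps t_j^\alpha$ on $[t_j/2,2t_j]$. Since $\alpha\le1$, we can fix $\eps\le\frac14$ so small that
\begin{equation}\label{rho}
|\varrho'|\le\tfrac14,\qquad\varrho|\varrho''|\le\tfrac14,\qquad2C_0\,\varrho(t)^2\le\max\{|t|,R_0\}^\beta .
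\end{equation}
Let $\xi_j\ge0$ be smooth, supported in $\{|t-t_j|<2\varrho_j\}$ and equal to $1$ on $\{|t-t_j|\le\varrho_j\}$. Note that $\varrho$ is constant on the support of $\xi_j$. Let $h(z):=\int_0^z\sinh(z-x)\,h_0(x)\,dx$, where $0\not\equiv h_0\in C_c^\infty((0,1))$ is nonnegative. Then $h''\ge h\ge0$, the function $h$ vanishes near $0$, and $h>0$ on $[1,\infty)$.

On $M=\mathbb R\times\mathbb R^{N-1}$, with coordinates $(t,x')$, we put $y:=|x'|$ and $z:=y/\varrho(t)$ and consider the metric
\[
dy^2+\sa^2dt^2+\sbb^2g_{\mathbb S^{N-2}},\qquad\sa:=\cosh z+\sum_jL_j\xi_j(t)h(z),\qquad\sbb:=\varrho\sinh z .
\]
For $N=2$ the last term is absent. The metric is smooth across the axis $y=0$. It dominates the Euclidean metric, so it is complete. We take $o=(0,0)$, so that $|t|\le r\le|t|+y$.

\smallskip
\emph{Step 2: the curvature.} By the warped product formulas \cite{BO}, all sectional curvatures at a point with $y>0$ are at most $-k$, provided
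\[
\sa_{yy}\ge k\,\sa,\qquad|\nabla\sbb|^2\ge1+k\,\sbb^2,\qquad\mathrm{Hess}\,\sbb\ge k\,\sbb .
\]
Here the gradient and the Hessian refer to $dy^2+\sa^2dt^2$. We check these conditions for $k=1/(2\varrho^2)$.

The first two hold because $\sa_{yy}\ge\sa/\varrho^2$ and $\sbb_y^2=1+\sbb^2/\varrho^2$. In the orthonormal frame $\partial_y,\sa^{-1}\partial_t$, the Hessian of $\sbb$ has diagonal entries
\[
\sbb_{yy}=\frac{\sinh z}\varrho,\qquad\frac{\sa_y\sbb_y}\sa+\frac1\sa\Big(\frac{\sbb_t}\sa\Big)_t,
\]
and off-diagonal entry $(\sbb_t/\sa)_y$. From $\sa_{yy}\ge\sa/\varrho^2$ and $\sa_y(t,0)=0$ we get $\sa_y/\sa\ge\varrho^{-1}\tanh z$, hence $\sa_y\sbb_y/\sa\ge\varrho^{-1}\sinh z$. Since $\sa=\cosh z$ wherever $\varrho'\neq0$, we have $\sbb_t/\sa=-\varrho'(z-\tanh z)$ everywhere. So by \eqref{rho}
\begin{gather*}
\Big|\Big(\frac{\sbb_t}\sa\Big)_y\Big|=\frac{|\varrho'|}\varrho\tanh^2z\le\frac{\sinh z}{4\varrho},\\
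\Big(\frac{\sbb_t}\sa\Big)_t=-\varrho''(z-\tanh z)+\frac{(\varrho')^2}\varrho\,z\tanh^2z\ge-\frac{\sinh z}{4\varrho}.
\end{gather*}
As $\sa\ge1$, it follows that $\mathrm{Hess}\,\sbb\ge\sinh z/(2\varrho)=k\,\sbb$. By continuity the curvature bound also holds on the axis. Thus $M$ is a Cartan-Hadamard manifold, and by \eqref{rho} all its sectional curvatures are at most $-C_0r^{-\beta}$ for $r\ge R_0$.

\smallskip
\emph{Step 3: the test functions.} Let $\zeta\in C_c^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$, and put
\[
f_j:=\zeta\Big(\frac{r-t_j-3\varrho_j}{\varrho_j}\Big)\,\zeta\Big(\frac{t-t_j}{\varrho_j}\Big).
\]
We claim that $1\le z\le9$ at every point $x$ of the support of $f_j$. The lower bound follows from $y\ge r-t\ge\varrho_j$. For the upper bound, the geodesic from $o$ to $x$ contains an arc that crosses the slab $t_j-2\varrho_j\le t\le t_j-\varrho_j$. The portion of the geodesic from the start of this arc to $x$ has length at most $6\varrho_j$. Hence $z\ge z(x)-6$ on the arc, whose length is then at least $\varrho_j\cosh\big((z(x)-6)_+\big)$. This forces $z(x)\le9$.

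Below, $C$ is independent of $j$. On the support of $f_j$, the coefficient $\sa$ is comparable to $L_j\ge1$, the coefficient $\sbb$ is comparable to $\varrho_j$, and $r\le2t_j$. So the support has volume at most $CL_j\varrho_j^N$. The first factor of $f_j$ is radial and $|\nabla t|=1/\sa$, hence
\[
|\partial_rf_j|\le\frac C{\varrho_j},\qquad\widetilde W(r)\,|\np f_j|\le L_j\,\frac C{L_j\varrho_j}=\frac C{\varrho_j}.
\]
Now consider a half-line on which only $y$ varies, with $|t-t_j|\le\varrho_j/2$. Along it $r$ is a $1$-Lipschitz function of $y$ that starts from $t$ and tends to infinity. So $f_j=1$ on a set of values of $y$ of measure at least $\varrho_j$, and therefore $\|f_j\|_p^p\ge C^{-1}L_j\varrho_j^N$. Altogether,
\[
\frac{\|f_j\|_p^2}{\|\partial_rf_j\|_2^2+\|\widetilde W\np f_j\|_2^2}\ge\frac{(L_j\varrho_j^N)^{2/p}}{C\,L_j\varrho_j^{N-2}}=\frac1C\Big(\frac{\varrho_j^{D-N}}{L_j}\Big)^{2/D}.
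\]
The right-hand side tends to infinity, because $\varrho_j^{D-N}=\eps^{D-N}t_j^\gamma$ and $L_j=o(t_j^\gamma)$.
\end{proof}

\end{document}
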